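\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,hyperref,enumitem}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cR}{\mathscr R}
\newcommand{\cW}{\mathscr W}
\newcommand{\ps}{\mathrm p}
\newcommand{\qs}{\mathrm q}
\newcommand{\ii}{\mathrm i}
\newcommand{\sy}{{\mathrm s}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
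\newcommand{\wt}{\widetilde}
\newcommand{\Db}{\overline D}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Einstein manifolds with twisting shearfree congruences]{The Einstein manifolds with twisting shearfree congruences in dimensions greater than four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local form of all Einstein Lorentzian manifolds of dimension $n\geq5$ that carry a shearfree congruence of null geodesics with non-zero twist. Nothing is assumed about the Weyl tensor, the symmetries, the rank of the twist or the parity of $n$. There are two families. One consists of the metrics of Taub-NUT type over almost K\"ahler-Einstein manifolds. In the other, the congruence is generated by a null conformal Killing field and the metric is built from a Riemannian manifold with a harmonic $2$-form of constant length. In every dimension $n\geq 5$ the second family contains congruences that are not aligned with the Weyl tensor, and for $n=5$ it reduces to a single Ricci flat plane wave. It follows that every Einstein metric of K\"ahler-Sasaki type in dimension $n\geq6$ is of Taub-NUT type. We also show that, on a connected manifold, the twist either vanishes identically or is non-zero on a dense set.
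\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of Einstein Lorentzian manifolds $(M,g)$ of dimension $n\geq5$ that admit a shearfree congruence of null geodesics whose twist is not identically zero. We prove that the Einstein equations alone force such a metric into one of two explicit normal forms on an open dense set. We then draw consequences for the metrics of K\"ahler-Sasaki type, for the Weyl tensor and for the five-dimensional case.

\smallskip
In dimension four, the Goldberg-Sachs Theorem \cite{GS} says that an Einstein manifold has a shearfree congruence exactly when its Weyl tensor is algebraically special. The twisting solutions form a very large class, which contains the Kerr and Taub-NUT metrics and is governed by partial differential equations on a CR $3$-manifold \cite{HLN}. In higher dimensions, the shearfree congruences with no twist give the Robinson-Trautman and Kundt classes, described in \cite{PO} and \cite{PZ}.

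Twisting congruences in higher dimensions were studied in two independent papers. Alekseevsky, Ganji, Schmalz and Spiro \cite[Thm.~5.2]{AGSS} considered $M=S\times\bR$, where $S$ is a regular Sasaki manifold over a K\"ahler-Einstein manifold. They showed that the Einstein metrics which are \emph{firmly compatible} with this structure, and whose coefficients depend only on the fibre coordinate, are higher dimensional Taub-NUT metrics (see also \cite{BB,AC}). Taghavi-Chabert \cite[Thm.~1.2]{TC} made no such ansatz. He assumed instead that $n>4$ is even and that the Weyl tensor satisfies
\begin{equation}\label{TCcond}
W(\ps,X,\ps,\cdot)=0\qquad\text{for all } X\perp\ps ,
\end{equation}
where $\ps$ generates the congruence. He obtained the metrics of Taub-NUT type over \emph{almost} K\"ahler-Einstein manifolds. To our knowledge this is the most general classification so far; related results are in \cite{TC1,GGSS}.

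Condition \eqref{TCcond} is automatic in dimension four, but in higher dimensions no Goldberg-Sachs Theorem supplies it. It forces the twist to be a multiple of a complex structure, and so it excludes all odd dimensions \cite{OPP,TC}. Even for the K\"ahler-Sasaki structures of \cite{AGSS}, it is a restriction on the compatible metric.

\smallskip
We remove all these hypotheses. Put $m=n-2$. Our main result (Theorems \ref{main} and \ref{dense}) is the following. \emph{Let $(M,g)$ be connected, with $n\geq5$ and $\Ric=\Lambda g$, and let $\cK$ be a shearfree congruence whose twist is not identically zero. Then the twist is non-zero on an open dense set, and near each point of this set
\begin{equation}\label{intro}
g=(1+r^2)\,h+2\,\theta\vee dr+H(r)\,\theta^2,\qquad \theta=dv+A,\qquad \cK=\langle\p_r\rangle .
\end{equation}
Here $h$ is a Riemannian metric on an $m$-manifold $N$, the $2$-form $F=\frac12dA$ on $N$ is coclosed with $|F|^2=m$, and one of the following holds:
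\begin{itemize}[leftmargin=25pt]
\item[(a)] $(N,h,F)$ is almost K\"ahler-Einstein and $H$ is the Taub-NUT function \eqref{HTN};
\item[(b)] $H=\kappa(1+r^2)$ and $\Ric^h=\kappa\,(m\Id-2F^2)$, where $\kappa=\Lambda/(n-1)$.
\end{itemize}
Conversely, all these metrics are Einstein.}

Family (a) is the one found in \cite{TC}, and it contains the metrics of \cite{AGSS}. The metrics of family (b) are warped products or waves of the kind introduced by Brinkmann \cite{Br}, and those over K\"ahler-Einstein manifolds are the Fefferman-Einstein metrics of Leitner \cite{Le}. What is new is that \emph{there is nothing else}. Family (b) also shows that \eqref{TCcond} fails for some twisting shearfree congruence in every dimension $n\geq5$, so that it cannot be omitted from the theorem of \cite{TC}. The bound $n\geq5$ is optimal, as the Kerr metric shows.

\smallskip
We work in the conformal gauge $g=\wt g/\cos^2t$ used in \cite{HLN,TC}. The difficulty lies in the mixed coefficients $\gamma_i$ of $\wt g$, which are set to zero in \cite{AGSS} and controlled through \eqref{TCcond} in \cite{TC}. Along each ray they solve a Fuchsian equation in $r=\tan t$, so they extend to multivalued functions of a complex variable. A second Einstein equation is quadratic in the $\gamma_i$. We show that it forbids every branch from growing like a power at $r=\pm\ii$, provided that $n\geq5$. This forces the monodromy to fix the $\gamma_i$, and then they are constant along the rays.

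\smallskip
The paper is organised as follows. In \S\ref{s2} we fix the gauge and write the Einstein equations. In \S\ref{s3} we prove the rigidity of the mixed coefficients. The classification is established in \S\ref{s4}, and \S\ref{s5} contains its consequences and some examples. The connection and the Ricci tensor are computed in an appendix.

\medskip
\noindent\emph{Notation.} All data are $C^\infty$ and repeated indices are summed. For $1$-forms or vectors, $a\vee b=\frac12(a\otimes b+b\otimes a)$ and $a\wedge b=a\otimes b-b\otimes a$. The dot product on $\bC^m$ is complex bilinear. In an orthonormal frame we identify $2$-tensors with matrices. We write $U^\sy$ for the symmetric part of $U$, and $|F|^2=F_{ij}F_{ij}=-\tr F^2$ for a skew matrix $F$.

\section{Shearfree congruences and their Einstein equations}\label{s2}

\subsection{First definitions}
Let $(M,g)$ be a Lorentzian manifold of dimension $n=m+2$. Let $\cK=\langle\ps\rangle$ be a field of null lines and $\cW=\cK^\perp$.

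\begin{definition}
We call $\cK$ a \emph{shearfree congruence} if the flow of $\ps$ preserves $\cW$ and the conformal class of $g|_\cW$. Its \emph{twist} is the $2$-form induced by $d\ps^\flat$ on $\cW/\cK$, where $\ps^\flat=g(\ps,\cdot)$. We say that $\cK$ is \emph{twisting at $x$} if the twist is non-zero at $x$.
\end{definition}

These notions do not depend on the choice of $\ps$, and the leaves of a shearfree congruence are geodesics \cite[Prop.~2.4]{AGSS}. In \cite{AGSS} the word ``twisting'' means that the twist has maximal rank. We do not require this.

\subsection{Adapted frames}\label{frames}
Locally $M=S\times I$, where $S$ is the leaf space of $\cK$ and $I$ is an interval. The distribution $\cW$ and the conformal class of $g|_\cW$ are pull-backs of a distribution $\cD=\ker\theta$ on $S$ and of a conformal class on $\cD$. Choose $\theta$, a metric $h$ in this class and a vector field $Z$ on $S$ with $\theta(Z)=1$. Extend $h$ to $TS$ by $h(Z,\cdot)=0$. Let $(E_i)$ be an orthonormal frame of $\cD$, and let $(E^i,\theta)$ be the coframe dual to $(E_i,Z)$.

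There is a unique function $u>0$ such that $\wt g=u^2g$ agrees with $h$ on $\cW$. Normalise $\ps$ by $\wt g(\ps,\cdot)=\theta$ and take a fibre coordinate $t$ with $\ps=\p_t$. Since $\wt g-h$ vanishes on $\cW\times\cW$, we have
\begin{equation}\label{gtilde}
\wt g=h+2\,\theta\vee\lambda,\qquad\lambda=dt+\gamma_iE^i+\beta\,\theta
\end{equation}
for some functions $\gamma=(\gamma_i)$ and $\beta$ on $M$. Conversely, $\langle\p_t\rangle$ is shearfree for any metric conformal to one of this form. The frame dual to $(\lambda,E^i,\theta)$ is
\[
\ps=\p_t,\qquad e_i=E_i-\gamma_i\ps,\qquad\qs=Z-\beta\ps .
\]

On $S$ we define
\[
F_{ij}=\tfrac12d\theta(E_i,E_j),\qquad\alpha_i=\tfrac12d\theta(Z,E_i),\qquad T_{ij}=\tfrac12(\cL_Zh)(E_i,E_j).
\]
The congruence is twisting exactly where $F\neq0$. Let $\Gamma_{ijk}=-\Gamma_{ikj}$ be the functions on $S$ determined by $E^k([E_i,E_j])=\Gamma_{ijk}-\Gamma_{jik}$. A prime denotes $\p_t$. For an $\bR^m$-valued function $a$ on $M$ we put
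\[
(\Db a)_{ij}=E_i(a_j)-\Gamma_{ijk}a_k,\qquad (Da)_{ij}=e_i(a_j)-\Gamma_{ijk}a_k=(\Db a)_{ij}-\gamma_ia_j' .
\]
We extend $\Db$ to tensors in the usual way and set $(\dv F)_i=\Db_jF_{ij}$. Finally, let
\begin{equation}\label{PG}
P=\tfrac12\gamma'+\alpha,\qquad G_{ij}=\tfrac12d\lambda(e_i,e_j)=\tfrac12\big((D\gamma)_{ij}-(D\gamma)_{ji}\big)+\beta F_{ij}.
\end{equation}

\subsection{The canonical gauge}
From now on $\n$, $\Delta$ and $\wt\Ric$ refer to $\wt g$. By \cite[Thm.~1.159]{Be},
\begin{equation}\label{conf}
\Ric^g=\wt\Ric+m\,u^{-1}\n^2u+\big(u^{-1}\Delta u-(m+1)u^{-2}\,\wt g(du,du)\big)\,\wt g .
\end{equation}

\begin{lem}\label{gauge}
Let $g$ be Einstein and let $\cK$ be twisting at $x$. Near $x$ one can choose $\theta$, $h$ and $t$ so that
\[
|F|^2=m,\qquad u=\cos t,\qquad |t|<\pi/2 .
\]
Then $\theta$, $h|_\cD$ and $t$ are unique up to $(\theta,t)\mapsto(-\theta,-t)$.
\end{lem}

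\begin{proof}
Rescale $\theta$ so that $|F|^2=m$. By the appendix, $\n_\ps\ps=0$ and $\wt\Ric(\ps,\ps)=|F|^2$. Hence \eqref{conf}, evaluated on $(\ps,\ps)$, gives $u''+u=0$. So $u=u_0\cos(t-t_0)$ for functions $u_0>0$ and $t_0$ on $S$, with $|t-t_0|<\pi/2$. Replace $(\theta,h,t)$ by $(u_0^{-2}\theta,u_0^{-2}h,t-t_0)$. This changes neither $\ps$ nor $|F|^2$, and it gives $u=\cos t$.

Any other choice with $|F|^2=m$ has the form $(\pm a^2\theta,\,a^2h,\,\pm(t+t_1))$, where $a>0$ and $t_1$ are functions on $S$. The identity $\cos(t+t_1)=a\cos t$ then forces $a=1$ and $t_1=0$.
\end{proof}

\subsection{The Einstein equations}
We work in the gauge of Lemma \ref{gauge}, in which $Z$ is still arbitrary. Put
\[
r=\tan t,\qquad w=\wt g(dt,dt)=\gamma\cdot\gamma-2\beta .
\]
By \eqref{conf}, the equation $\Ric^g=\Lambda g$ is equivalent to
\begin{equation}\label{Ein}
\wt\Ric-m\,(r\,\n^2t+dt^2)=\mu\,\wt g,
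\end{equation}
where $\mu=\Lambda(1+r^2)+r\Delta t+(1+(m+1)r^2)w$. By \eqref{hess},
\begin{equation}\label{mu}
\mu=rw'+\big(1+(m+1)r^2\big)w+\Lambda(1+r^2)+r\big(2\alpha\cdot\gamma+\tr T-\tr\Db\gamma\big).
\end{equation}
The $(\ps,\ps)$ component of \eqref{Ein} holds by the choice of gauge. By \eqref{ric} and \eqref{hess}, the components $(e_i,\ps)$, $(e_i,e_j)$ and $(\qs,\ps)$ are
\begin{gather}
\gamma''+(mr-4F)\gamma'+2m(1-rF)\gamma=2mr\alpha+4F\alpha-2\dv F,\label{E1}\\
\rho+2(DP)^\sy-2P\vee P+2(FG+GF)+mr\big((D\gamma)^\sy-T\big)-m\,\gamma\vee\gamma=\mu\Id,\label{E2}\\
\beta''+\tr DP-2P\cdot P-\tr(FG)+mr(\beta'-P\cdot\gamma)+m\beta=\mu .\label{E3}
\end{gather}
Here $\rho$ is a symmetric tensor on $S$, so it does not depend on $t$. Separating the terms of \eqref{E2} that are quadratic in $\gamma$, we get
\begin{equation}\label{E2bis}
\cQ(\gamma)+4\beta F^2+\cR=\mu\Id,
\end{equation}
where
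\[
\cQ(\gamma)=-\gamma\vee\gamma''-\tfrac12\gamma'\vee\gamma'-mr\,\gamma\vee\gamma'-m\,\gamma\vee\gamma-F(\gamma\wedge\gamma')-(\gamma\wedge\gamma')F .
\]
The remainder $\cR$ is an affine function of $(\gamma,\gamma',\Db\gamma,\Db\gamma')$, with coefficients that are smooth on $S$ and polynomial in $r$.

\section{Rigidity of the mixed coefficients}\label{s3}

The aim of this section is the following result.

\begin{prop}\label{rigid}
Let $m\geq3$ and $|F|^2=m$. If $\gamma$ and $\beta$ satisfy \eqref{mu}, \eqref{E1} and \eqref{E2}, then $\gamma'=0$.
\end{prop}

\subsection{Continuation to complex values of $r$}
Since $\p_t=(1+r^2)\p_r$, equation \eqref{E1} is equivalent to a linear system
\begin{equation}\label{fuchs}
(1+r^2)\,\p_rY=\big(\cA_0(x)+r\cA_1(x)\big)Y,\qquad Y=(\gamma,\gamma',1),\qquad x\in S .
\end{equation}
Its singular points on the Riemann sphere are $\ii$, $-\ii$ and $\infty$, and all three are of the first kind \cite[Ch.~4]{CL}. In particular $\gamma$ continues holomorphically along every path in $\bC\setminus\{\pm\ii\}$, with smooth dependence on $x$. A \emph{branch} of $\gamma$ is a continuation along a path ending at $r=0$. We regard it as a function on the segment
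\[
r=\ii\tanh y,\qquad y\in\bR,
\]
which corresponds to $t=\ii y$. A dot denotes $\p_y=\ii\p_t$. Because the original $\gamma$ is real, $\overline{\gamma(x,-y)}$ is a branch whenever $\gamma(x,y)$ is one.

A closed coordinate ball $\cB\subset S$ is \emph{of the first kind} if $F^2=-\Id$ on $\cB$, and \emph{of the second kind} if $F^2\neq-\Id$ at every point of $\cB$. The interiors of these balls cover a dense subset of $S$.
\begin{itemize}[leftmargin=15pt]
\item[--] On a ball of the first kind, the trace-free part of \eqref{E2bis} says that $\cQ(\gamma)+\cR$ is a multiple of $\Id$. By analytic continuation this holds for every branch.
\item[--] On a ball of the second kind, $\Id$ and $F^2$ are linearly independent, because $\tr F^2=-m$. Hence \eqref{E2bis} expresses $\beta$ and $\mu$ as linear functions of $\cQ(\gamma)+\cR$, with coefficients smooth on $\cB$. So $\beta$ and $\mu$ continue together with $\gamma$, and \eqref{mu} and \eqref{E2bis} hold for every branch.
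\end{itemize}

On the segment, the homogeneous equation associated with \eqref{E1} is
\begin{equation}\label{hom}
\ddot\gamma=(m\tanh y+4\ii F)\dot\gamma+2m(1-\ii\tanh y\;F)\gamma .
\end{equation}
The matrix $F$ is diagonalisable, and its eigenvalues $\ii f$ satisfy $f\in\bR$ and $2f^2\leq m$. On the corresponding eigenspace, the exponents of \eqref{hom} at $y=+\infty$ are the roots $\sigma$ of
\[
\chi(\sigma,f)=\sigma^2-(m-4f)\sigma-2m(1+f)=\sigma^2-m\sigma-2m+2f(2\sigma-m).
\]
They are real and distinct, since the discriminant is $m^2+8m+16f^2$.

\subsection{The limit equations}
Letting $y\to+\infty$ in the coefficients of \eqref{hom} and of $\cQ$, we obtain
\begin{gather}
\ddot V=(m+4\ii F)\dot V+2m(1-\ii F)V,\label{lim}\\
\cQ_\infty(V)=V\vee\ddot V+\tfrac12\dot V\vee\dot V-m\,V\vee\dot V-m\,V\vee V+\ii F(V\wedge\dot V)+\ii(V\wedge\dot V)F .\notag
\end{gather}

\begin{lem}\label{limit}
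Let $m\geq3$ and let $F$ be a real skew matrix with $|F|^2=m$. Let $V:\bR\to\bC^m$ be a solution of \eqref{lim} that is bounded on $(-\infty,0]$. Suppose that one of the following holds on $(-\infty,0]$:
\begin{itemize}[leftmargin=25pt]
\item[(1)] $\cQ_\infty(V)$ is a multiple of $\Id$ for each $y$;
\item[(2)] $F^2\neq-\Id$ and there are functions $\beta_\infty$, $\mu_\infty$ such that
\[
\cQ_\infty(V)+4\beta_\infty F^2=\mu_\infty\Id,\qquad\mu_\infty=(\p_y-m)(V\cdot V-2\beta_\infty).
\]
\end{itemize}
Then $V=0$.
\end{lem}

\begin{proof}
Suppose that $V\neq0$. It is a finite sum of terms $e^{\sigma y}z$ with $\sigma\in\bR$ and $z\in\bC^m\setminus\{0\}$, and boundedness gives $\sigma\geq0$ for each of them. Consider the term with the largest $\sigma$. Since $\chi(m/2,f)<0$ for all $f$, we have $2\sigma\neq m$. Thus only one $f$ satisfies $\chi(\sigma,f)=0$, and $Fz=\ii fz$. The coefficient of $e^{2\sigma y}$ in $\cQ_\infty(V)$ is $c\,z\otimes z$, where
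\[
c=\tfrac32\sigma^2-m\sigma-m=\tfrac12(2\sigma-m)(\sigma-2f).
\]
The second equality follows from $\chi(\sigma,f)=0$.

We claim that $c\neq0$. Otherwise $\sigma=2f\geq0$ and $6f^2=m(2f+1)$. Since $6f^2\leq3m$, this gives $f\leq1$. But then $m=6f^2/(2f+1)\leq2$, which is false.

In case (1), the rank one matrix $c\,z\otimes z$ would be a multiple of $\Id$, which is impossible. In case (2), $\beta_\infty$ and $\mu_\infty$ are linear functions of $\cQ_\infty(V)$, hence sums of exponentials. Their coefficients $b$ and $\mu_0$ at $e^{2\sigma y}$ satisfy
\begin{equation}\label{top}
c\,z\otimes z+4bF^2=\mu_0\Id,\qquad\mu_0=(2\sigma-m)(z\cdot z-2b).
\end{equation}
So $z\otimes z$ commutes with $F$. Since $[F,z\otimes z]=2\ii f\,z\otimes z$, we get $f=0$. Then $\chi(\sigma,0)=0$ gives $\sigma>m$, and so $c>0$. Applying the first equation in \eqref{top} to $z$, and then taking its trace, we find
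\[
\mu_0=c\,z\cdot z,\qquad 4mb=-(m-1)\,c\,z\cdot z .
\]
If $z\cdot z=0$, then $b=\mu_0=0$ and hence $z=0$. So $z\cdot z\neq0$, and the second equation in \eqref{top} becomes
\[
c=(2\sigma-m)\Big(1+\frac{m-1}{2m}\,c\Big)>\frac{m-1}2\,c\geq c .
\]
This is a contradiction.
\end{proof}

\subsection{Growth of the branches}
We say that a function on $\bR$ is \emph{subexponential} if it is $O(e^{\varepsilon|y|})$ for every $\varepsilon>0$.

\begin{lem}\label{growth}
Under the hypotheses of Proposition \ref{rigid}, let $\cB$ be a ball of the first or second kind. Then every branch of $\gamma$ is subexponential, for every $x\in\cB$.
\end{lem}

\begin{proof}
By complex conjugation it is enough to treat $y\to+\infty$. On the segment, \eqref{fuchs} takes the form $\dot Y=\cA(x,y)Y$, where $\cA$ and each of its $x$-derivatives are bounded on $\cB\times\bR$. Fix $L>\sup|\cA|$. Differentiating in $x$ and using Gronwall's inequality, we get by induction on $k$
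\[
\|Y(\cdot,y)\|_{C^k(\cB)}\leq C_k\,e^{Ly}\qquad(y\geq0).
\]
Note that $L$ does not depend on $k$.

Let $\nu(y)=\max_\cB|Y(\cdot,y)|$. Suppose that $\nu(\bar y_j)\geq e^{\varepsilon\bar y_j}$ for some $\varepsilon>0$ and some sequence $\bar y_j\to+\infty$. Let $y_j$ be a maximum point of $\nu$ on $[0,\bar y_j]$, and put $\nu_j=\nu(y_j)$. Then $y_j\to+\infty$ and $\nu_j\geq e^{\varepsilon y_j}$. Take $k\geq2L/\varepsilon$. The interpolation inequality $\|Y\|_{C^1}\leq C\|Y\|_{C^0}^{1-1/k}\|Y\|_{C^k}^{1/k}$ on $\cB$ gives
\begin{equation}\label{interp}
\|Y(\cdot,y)\|_{C^1(\cB)}\leq C\,\nu_j\,e^{Ly_j/k}\leq C\,\nu_j^{3/2}\qquad\text{for }0\leq y\leq y_j .
\end{equation}

Choose $x_j\in\cB$ with $|Y(x_j,y_j)|=\nu_j$. After passing to a subsequence, $x_j\to x_*$ and $Y(x_j,y_j)/\nu_j$ converges to a unit vector whose last component is zero. By continuous dependence for linear equations, the functions $\gamma(x_j,y_j+y)/\nu_j$ converge in $C^2_{\rm loc}(\bR)$ to a solution $V\neq0$ of \eqref{lim} with $F=F(x_*)$. By the choice of $y_j$, we have $|V|\leq1$ on $(-\infty,0]$.

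Now evaluate at $(x_j,y_j+y)$, with $y$ in a compact subset of $(-\infty,0]$, and divide by $\nu_j^2$. The term $\cQ(\gamma)$ tends uniformly to $\cQ_\infty(V)$. By \eqref{interp}, $\cR$ and the last two terms of \eqref{mu} tend uniformly to zero. If $\cB$ is of the first kind, $V$ therefore satisfies (1) of Lemma \ref{limit}.

If $\cB$ is of the second kind, $\beta/\nu_j^2$ and $\mu/\nu_j^2$ converge uniformly to functions $\beta_\infty$ and $\mu_\infty$ that satisfy the first equation in (2). Hence $w/\nu_j^2\to V\cdot V-2\beta_\infty$. On the segment,
\[
rw'+\big(1+(m+1)r^2\big)w=\tanh y\;\dot w+\big(1-(m+1)\tanh^2y\big)w .
\]
So \eqref{mu} shows that $\dot w/\nu_j^2$ also converges uniformly, and in the limit it gives the second equation in (2). In both cases Lemma \ref{limit} yields $V=0$, a contradiction.
\end{proof}

\begin{lem}\label{nohom}
For fixed $x$, the only subexponential solution of \eqref{hom} is zero.
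\end{lem}

\begin{proof}
Diagonalising $F$, we are reduced to the real scalar equation
\[
\ddot\varphi=(m\tanh y-4f)\dot\varphi+2m(1+f\tanh y)\varphi .
\]
We may take $\varphi$ real and, by the symmetry $(y,f)\mapsto(-y,-f)$, $f\geq0$. Both ends are regular singular points in the variable $e^{-2|y|}$. So a non-zero solution is asymptotic at $\pm\infty$ to a non-zero multiple of $e^{\sigma|y|}$, where $\chi(\sigma,\pm f)=0$.

Let $\varphi\neq0$ be subexponential. If $f>1$, both roots of $\chi(\cdot,-f)$ are positive, which is a contradiction. If $0\leq f\leq1$, the roots of $\chi(\cdot,f)$ have opposite signs, so $\varphi\to0$ at $+\infty$. After a change of sign, there is then a point $y_1$ with $\varphi(y_1)>0>\dot\varphi(y_1)$. Put $\varrho=e^{4fy}\cosh^{-m}y$. The equation reads
\[
\p_y(\varrho\dot\varphi)=2m(1+f\tanh y)\varrho\varphi,
\]
and $1+f\tanh y>0$. Hence, as $y$ decreases from $y_1$, the function $\varphi$ stays positive and $\varrho\dot\varphi\leq\varrho(y_1)\dot\varphi(y_1)<0$. It follows that $-\dot\varphi\geq Ce^{m|y|}$ near $-\infty$, with $C>0$. So $\varphi$ is not subexponential.
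\end{proof}

\subsection{Proof of Proposition \ref{rigid}}
Let $x$ belong to a ball of the first or second kind. The difference of two branches of $\gamma(x,\cdot)$ solves \eqref{hom}. It is subexponential by Lemma \ref{growth}, so it vanishes by Lemma \ref{nohom}. Thus $\gamma(x,\cdot)$ is single-valued on $\bC\setminus\{\pm\ii\}$. Since the singular points of \eqref{fuchs} are regular, it is a rational function of $r$.

A pole at $\pm\ii$ would produce exponential growth in $y$, so $\gamma(x,\cdot)$ is a polynomial. Suppose it has degree $k\geq1$ and leading coefficient $z$. Then the coefficient of $r^{k+2}$ on the left of \eqref{E1} is $k(k+1+m)z\neq0$, while the right side has degree at most one. Hence $\gamma'(x,\cdot)=0$. The points $x$ considered are dense in $S$, so $\gamma'=0$ everywhere. \qed

\begin{rem}
For $m=2$, the coefficient $c$ of Lemma \ref{limit} vanishes at $(\sigma,f)=(2,1)$. This exponent belongs to the solutions $(2+e^{-2tF})\gamma_0$ of the homogeneous equation, which do occur in the four-dimensional theory \cite{HLN}.
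\end{rem}

\section{The classification of the Einstein metrics}\label{s4}

\subsection{Metrics of Taub-NUT type and of Killing type}
Let $(N,h)$ be a Riemannian manifold of dimension $m\geq3$, and let $F=\frac12dA$ be a coclosed $2$-form on $N$ with $|F|^2=m$. On $N\times\bR^2$, with coordinates $(v,r)$ on the second factor, consider the metric
\begin{equation}\label{normal}
g=(1+r^2)\,h+2\,\theta\vee dr+H(r)\,\theta^2,\qquad\theta=dv+A .
\end{equation}

\begin{definition}\label{types}
Let $\Lambda\in\bR$. The metric \eqref{normal} is
\begin{itemize}[leftmargin=25pt]
\item[(a)] \emph{of Taub-NUT type} if $F^2=-\Id$, $\Ric^h=\Lambda_oh$ for a constant $\Lambda_o$, and
\begin{equation}\label{HTN}
H(r)=\frac{r}{(1+r^2)^{m/2}}\left(B+\int\frac{(1+r^2)^{m/2}\big(\Lambda(1+r^2)-\Lambda_o\big)}{r^2}\,dr\right),
\end{equation}
where $B\in\bR$ and the integral denotes the odd primitive;
\item[(b)] \emph{of Killing type} if, with $\kappa=\Lambda/(m+1)$,
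\begin{equation}\label{Ktype}
H(r)=\kappa(1+r^2),\qquad\Ric^h=\kappa\,(m\Id-2F^2).
\end{equation}
\end{itemize}
\end{definition}

In case (a), $m$ is even and $(N,h,F)$ is almost K\"ahler-Einstein; the condition that $F$ be coclosed is then automatic. The integrand in \eqref{HTN} is an even Laurent polynomial. So in both cases $H$ is a rational function with no real poles, and $H=O(r^2)$ at infinity. A metric of Killing type with $F^2=-\Id$ is of Taub-NUT type, with $\Lambda_o=(m+2)\kappa$ and $B=0$. In case (b) the metric $g/(1+r^2)=h+2\theta\vee dt+\kappa\theta^2$ does not depend on $t=\arctan r$, so $(1+r^2)\p_r$ is a null conformal Killing field of $g$. The name is borrowed from a similar dichotomy for harmonic morphisms \cite{PW}.

\subsection{The main theorem}

\begin{theo}\label{main}
The metrics of Taub-NUT type and of Killing type satisfy $\Ric=\Lambda g$, and $\langle\p_r\rangle$ is a shearfree congruence for them which is twisting at every point.

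Conversely, let $(M,g)$ be a Lorentzian manifold of dimension $n\geq5$ with $\Ric=\Lambda g$. Let $\cK$ be a shearfree congruence which is twisting at a point $x$. Then, near $x$, the metric $g$ is of Taub-NUT type or of Killing type, with $\cK=\langle\p_r\rangle$. The pair $(\theta,r)$ is determined by $g$ and $\cK$ up to a common sign.
\end{theo}

\begin{proof}
We begin with the converse and use the gauge of Lemma \ref{gauge}, with $S$ connected.

\smallskip
\emph{Step 1: the choice of $Z$.} By Proposition \ref{rigid}, $\gamma$ is a function on $S$. Replace $Z$ by $Z-\gamma_iE_i$, so that $E^i$ is replaced by $E^i+\gamma_i\theta$. This brings \eqref{gtilde} to a form with $\gamma=0$. Equation \eqref{E1} holds for all $r$ in an interval, so it now gives
\[
\alpha=0,\qquad\dv F=0 .
\]
Hence $P=0$ and $G=\beta F$, and \eqref{E2}, \eqref{E3} and \eqref{mu} become
\begin{gather}
\rho+4\beta F^2-mrT=\mu\Id,\label{R1}\\
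\beta''+mr\beta'+2m\beta=\mu,\label{R2}\\
\mu=\Lambda(1+r^2)+r(\tr T-2\beta')-2\big(1+(m+1)r^2\big)\beta .\label{R3}
\end{gather}

\emph{Step 2: $T=0$.} Since $\alpha=0$, we have $Z\lrcorner\,d\theta=0$, and so $\cL_Z\theta=0$ and $\cL_Zd\theta=0$. Therefore
\begin{equation}\label{trace}
0=Z(|F|^2)=4\tr(TF^2).
\end{equation}
At a point of $S$ where $F^2=-\Id$, \eqref{R1} shows that $T$ is a multiple of $\Id$, and \eqref{trace} gives $T=0$. At any other point, \eqref{R1} shows that $\beta=\beta_0+\beta_1r$ and that $\mu$ is affine in $r$. The coefficient of $r^3$ on the left of \eqref{R2} is $(m+2)\beta_1$, so $\beta_1=0$. Then $\mu=2m\beta_0$ does not depend on $r$, and \eqref{R1} gives $T=0$.

Thus $Z$ preserves $\theta$ and $h$. On the local quotient $N=S/\langle Z\rangle$ we obtain a Riemannian metric $h$ and a closed $2$-form $F$, and $\theta=dv+A$ with $Z=\p_v$ and $dA=2F$. The form $F$ is coclosed by Step 1, and $\rho=\Ric^h$ by the appendix.

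\smallskip
\emph{Step 3: $\beta$ depends only on $t$.} Equations \eqref{R2} and \eqref{R3} give
\begin{equation}\label{odebeta}
\beta''+(m+2)r\beta'+2(m+1)(1+r^2)\beta=\Lambda(1+r^2).
\end{equation}
So the vector $X=(E_i\beta)$ solves the corresponding homogeneous equation. By \eqref{last1}, the $(e_i,\qs)$ component of \eqref{Ein} is
\begin{equation}\label{E4}
X'=-(2F+mr)X .
\end{equation}
Substituting this and its derivative into the homogeneous equation, we find
\[
\big(4F^2+2(m-2)rF-(m-2)r^2+m+2\big)X=0 .
\]
Since $m\neq2$, the determinant of this matrix is a non-zero polynomial in $r$. Hence $X=0$. The $Z$-component of $[E_i,E_j]$ is $-2F_{ij}$ and $F\neq0$, so also $Z\beta=0$. Therefore $g$ has the form \eqref{normal}, with $H=2(1+r^2)\beta$.

\smallskip
\emph{Step 4: the remaining equations.} Let now $g$ be any metric of the form \eqref{normal}. Then \eqref{E1} and \eqref{E4} hold, and by \eqref{last2} so does the $(\qs,\qs)$ component of \eqref{Ein}. Hence $\Ric=\Lambda g$ is equivalent to \eqref{odebeta} together with
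\begin{equation}\label{final}
\Ric^h+4\beta F^2=\mu\Id,\qquad\text{where}\quad\mu=\Lambda(1+r^2)-2r\beta'-2\big(1+(m+1)r^2\big)\beta .
\end{equation}
If $\beta$ is constant, \eqref{odebeta} says that $2\beta=\kappa$. Then $\mu=m\kappa$, and \eqref{final} is the condition \eqref{Ktype}.

If $\beta$ is not constant, differentiating \eqref{final} in $t$ shows that $F^2$ is a multiple of $\Id$, that is $F^2=-\Id$. When $F^2=-\Id$, equation \eqref{final} says that $\Ric^h=\Lambda_oh$ and $\mu+4\beta=\Lambda_o$ for a constant $\Lambda_o$. In terms of $H$, the last equation is
\[
r\,\frac{dH}{dr}+\frac{(m-1)r^2-1}{1+r^2}\,H=\Lambda(1+r^2)-\Lambda_o ,
\]
and its smooth solutions are the functions \eqref{HTN}. They all satisfy \eqref{odebeta}, because
\[
(\mu+4\beta)'=-2r\Big(\beta''+(m+2)r\beta'+2(m+1)(1+r^2)\beta-\Lambda(1+r^2)\Big).
\]
This proves that the Einstein metrics of the form \eqref{normal} are locally those of Definition \ref{types}. For these metrics $\langle\p_r\rangle$ is shearfree and twisting by \S\ref{frames}. The uniqueness of $(\theta,r)$ follows from Lemma \ref{gauge}.
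\end{proof}

\begin{rem}
The $(\qs,\qs)$ equation was not used in deriving the normal form. So the conclusion also holds if $\Ric=\Lambda g+\Phi\,\ps^\flat\otimes\ps^\flat$ with $\Lambda$ constant, and then $\Phi=0$ near $x$. In other words, for $n\geq5$ there is no pure radiation along a twisting shearfree congruence.
\end{rem}

\subsection{The zeros of the twist}
A Lorentzian Einstein metric need not be analytic. Nevertheless, a twisting region cannot be joined to an open region with no twist.

\begin{theo}\label{dense}
Let $(M,g)$ be a connected Einstein Lorentzian manifold of dimension $n\geq5$ with a shearfree congruence $\cK$. Suppose that the open set $M_o$ on which $\cK$ is twisting is not empty. Then $M_o$ is dense. If $g$ is of Killing type near one point of $M_o$, then $M_o=M$ and $g$ is of Killing type near every point.
\end{theo}

\begin{proof}
Call a geodesic $\zeta(s)$ \emph{transversal} if it is nowhere tangent to $\cW$. Along such a geodesic consider the function
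\[
\psi(s)=\frac{\big|\,d\ps^\flat|_{\cW/\cK}\big|_g^2}{4m\;g(\ps,\dot\zeta)^2},
\]
where a dot now denotes $d/ds$. It is smooth, it does not depend on the choice of $\ps$, and it is positive exactly when $\zeta(s)\in M_o$.

Let $J$ be a component of $\{\psi>0\}$. By Theorem \ref{main}, the data $\theta$, $r$ and $H=-g(dr,dr)$ are defined along $\zeta|_J$ once a sign is chosen. Since $H$ is analytic in $r$, it is the same function of $r$ throughout. Put $\eta=\theta(\dot\zeta)$. Taking $\ps=\p_r$, we get
\[
\psi=(1+r^2)^{-2}\eta^{-2}\qquad\text{on }J .
\]
The geodesic equations of \eqref{normal} have the first integrals
\[
\cE=\dot r+H\eta,\qquad\ell=(1+r^2)^2h(\dot\zeta,\dot\zeta),\qquad\epsilon=\frac{\ell}{1+r^2}+2\eta\dot r+H\eta^2 .
\]
Indeed, $\cE=g(\p_v,\dot\zeta)$ and $\epsilon=g(\dot\zeta,\dot\zeta)$. For $\ell$, let $\bar\zeta$ be the projection of $\zeta$ to $N$. The covariant derivative of $(1+r^2)\dot{\bar\zeta}$ is a multiple of $F\dot{\bar\zeta}$, and so it is orthogonal to $\dot{\bar\zeta}$. The Euler-Lagrange equation for $r$ and the derivative of $\cE$ give
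\[
\dot\eta=\frac{\ell\,r}{(1+r^2)^2}+\frac12\frac{dH}{dr}\,\eta^2,\qquad
\ddot r=-\frac12\frac{d}{dr}\Big[H\Big(\epsilon-\frac{\ell}{1+r^2}\Big)\Big].
\]
The right side of the second equation is analytic and $O(1+|r|)$. So $r(s)$ extends from $J$ to a real analytic function on $\bR$. The first equation is then a Riccati equation with analytic coefficients, and $\eta$ extends to a meromorphic function on $\bR$. Hence $\psi|_J$ is the restriction of a meromorphic function $\Psi\not\equiv0$ on $\bR$.

We claim that $\psi=\Psi$ along all of $\zeta$. Otherwise, the largest open interval containing $J$ on which they agree has an endpoint $s_0$ in the interior of the domain of $\zeta$. There $\Psi$ has no pole, and $\psi$ has the same non-zero Taylor series as $\Psi$. So $\psi>0$ just beyond $s_0$, where it agrees with another meromorphic function. This function has the same Taylor series at $s_0$, so it equals $\Psi$, a contradiction.

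Therefore a transversal geodesic that meets $M_o$ lies in $M_o$ except at isolated points. By moving initial points slightly, we see that a transversal geodesic that meets $\overline{M_o}$ lies in $\overline{M_o}$. Any two points of $M$ are joined by a broken transversal geodesic, because the classes of this equivalence relation are open. Hence $\overline{M_o}=M$.

Finally, suppose that $H=\kappa(1+r^2)$ on $J$. Then $\eta$ has no poles: for $\kappa\neq0$ it equals $(\cE-\dot r)/H$, and for $\kappa=0$ its equation is linear. So $\psi>0$ along all of $\zeta$, and $H$ keeps this form. By Step 4 above, $g$ is of Killing type along $\zeta$. The last claim follows by the same connectedness argument.
\end{proof}

\begin{rem}
For metrics of Taub-NUT type, $M_o$ can be smaller than $M$. Where $H\neq0$, the metric \eqref{normal} keeps its form when $\theta$ is replaced by $-\theta-2dr/H$. So the null line field dual to $2dr+H\theta$ is a second shearfree congruence. It is smooth across the horizons $\{H=0\}$, and its twist vanishes exactly there. We do not give a normal form at the points of the nowhere dense set $M\setminus M_o$.
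\end{rem}

\section{Consequences and examples}\label{s5}

\subsection{Einstein metrics of K\"ahler-Sasaki type}
Let $(S,\cD,J)$ be a connected strongly pseudoconvex CR manifold with a global contact form, and let $\pi:M=S\times\bR\to S$. As in \cite{AGSS}, a Lorentzian metric on $M$ is \emph{compatible} if the fibres are null, their orthogonal distribution is $\pi_*^{-1}\cD$, and the metric induced on it is conformal to the Levi form. The metrics of K\"ahler-Sasaki type are the case in which $S$ is a regular Sasaki manifold.

We call a contact form $\theta$ for $\cD$ \emph{transversally Einstein} if $h=\frac12d\theta(\cdot,J\cdot)$ is positive on $\cD$, the Reeb field preserves $J$, and the K\"ahler metric induced by $h$ on the local quotients is Einstein.

\begin{cor}\label{KS}
Let $n=\dim M\geq6$. A compatible metric $g$ is Einstein with constant $\Lambda$ if and only if
\[
g=(1+r^2)\,h+2\,\theta\vee dr+H(r)\,\theta^2\qquad\text{on all of }M,
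\]
where $\theta$ is a transversally Einstein contact form with constant $\Lambda_o$, the tensor $h$ is extended by zero on the Reeb field, $r$ is a function on $M$ with nowhere zero derivative along the fibres, and $H$ is given by \eqref{HTN}. In particular, a compatible Einstein metric exists if and only if $S$ has a transversally Einstein contact form.
\end{cor}

\begin{proof}
Such metrics are locally of Taub-NUT type, hence Einstein. Conversely, let $g$ be compatible and Einstein. The fibres form a shearfree congruence which is twisting everywhere, and $F=\pm J$. By Theorem \ref{main}, $g$ is locally of Taub-NUT type. Fix the sign of $(\theta,r)$ by requiring that $d\theta(\cdot,J\cdot)>0$. Then $\theta$ and $r$ are globally defined, and $\theta$ descends to $S$. The condition $|F|^2=m$ gives $h=\frac12d\theta(\cdot,J\cdot)$. The field $Z=\p_v$ is the Reeb field. It preserves $h$ and $d\theta$, and hence $J$. The numbers $\Lambda_o$ and $B$ are locally constant, hence constant.
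\end{proof}

The metrics of \cite[Thm.~5.2]{AGSS} are those for which $\theta$ is a constant multiple of the given Sasaki form. In the notation used there, $r=t/(4C)$ and $h=Cg_o$. Corollary \ref{KS} thus proves the converse part of that theorem for $n\geq6$ with neither of its two hypotheses on the metric, provided that the contact form is allowed to change.

\subsection{Alignment with the Weyl tensor}
The congruence is said to be \emph{aligned} at a point if $W(\ps,X,\ps,X)=0$ there for all $X\in\cW$. For the metric \eqref{normal}, formula \eqref{conn} gives $\wt R(e_i,\ps)\ps=-(F^2)_{ij}e_j$. Since $\wt\Ric(\ps,\ps)=m$ and $\wt\Ric(e_i,\ps)=0$, we get
\begin{equation}\label{weyl}
W(e_i,\ps)\ps=-(F^2+\Id)_{ij}\,e_j .
\end{equation}
The component of this identity along $\cW/\cK$ is known to hold for all shearfree congruences \cite{OPP,TC}.

\begin{cor}
Under the hypotheses of Theorem \ref{dense}, exactly one of the following holds.
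\begin{itemize}[leftmargin=25pt]
\item[(1)] $\cK$ is aligned everywhere. Then $n$ is even, \eqref{TCcond} holds, and $g$ is of Taub-NUT type near every point of $M_o$.
\item[(2)] $\cK$ is not aligned at some point. Then $\cK$ is twisting everywhere and $g$ is everywhere of Killing type. In particular, $\cK$ is locally generated by a null conformal Killing field.
\end{itemize}
\end{cor}

\begin{proof}
In case (1), \eqref{weyl} gives $F^2=-\Id$ and \eqref{TCcond} on $M_o$, and \eqref{TCcond} extends to $M$ by density. In case (2), alignment fails at some point of the dense set $M_o$. There $F^2\neq-\Id$, so $g$ is of Killing type, and Theorem \ref{dense} applies.
\end{proof}

\subsection{The five-dimensional case and higher dimensional examples}

\begin{cor}\label{five}
Let $(M,g)$ be a connected five-dimensional Einstein Lorentzian manifold with a shearfree congruence $\cK$ whose twist is not identically zero. Then $g$ is locally isometric to the Ricci flat plane wave
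\[
(1+r^2)(dx_1^2+dx_2^2+dx_3^2)+2\,dr\vee(dv+\sqrt6\,x_1\,dx_2),
\]
with $\cK=\langle\p_r\rangle$. In particular $\Lambda=0$.
\end{cor}

\begin{proof}
Since $m=3$ is odd, $g$ is everywhere of Killing type. Write $F=\sqrt{3/2}\,{*\xi}$, where $\xi$ is a closed and coclosed unit $1$-form on $N$. Then \eqref{Ktype} reads $\Ric^h=3\kappa(2h-\xi\otimes\xi)$, and Bochner's formula gives $|\n^h\xi|^2=-3\kappa$.

Suppose that $\kappa\neq0$. The integral surfaces of $\ker\xi$ have constant principal curvatures $\pm a$, with $2a^2=-3\kappa$. As $\xi$ is an eigenvector of $\Ric^h$ and $\dim N=3$, their shape operator is a Codazzi tensor. Its eigenvalues are constant and distinct, so its eigenlines are parallel and the surfaces are flat. But by the Gauss equation their curvature is
\[
\tfrac12\operatorname{scal}^h-\Ric^h(\xi,\xi)-a^2=\tfrac{15}2\kappa-3\kappa+\tfrac32\kappa=6\kappa\neq0 .
\]
Hence $\kappa=0$. So $h$ is flat and $\xi$ is parallel, which gives the stated metric.
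\end{proof}

\begin{example}
Let $N=N_0\times N_1\times\dots\times N_k$. For $j\geq1$, let $N_j$ be a surface with area form $\omega_j$ and constant curvature $\kappa(m+2f_j^2)$, where the $f_j\neq0$ are constants with $2\sum f_j^2=m$. Let $N_0$ be an Einstein manifold of dimension $m-2k$ with constant $m\kappa$. Such an $N_0$ exists unless $m-2k=1$ and $\kappa\neq0$. Then $F=\sum f_j\omega_j$ satisfies \eqref{Ktype}, and the twist has rank $2k$.

Taking $k=1$, we get twisting shearfree congruences that are nowhere aligned, for every $n\geq6$ and every $\Lambda$. Taking $2k=m\geq4$ and $f_1^2\neq f_2^2$, we get such congruences with twist of maximal rank. Together with Corollary \ref{five}, this shows that \eqref{TCcond} does not follow from the Einstein equations in any dimension $n\geq5$.
\end{example}

\begin{rem}
For $\kappa\neq0$, a metric of Killing type can be written as
\[
g=\frac1{\cos^2t}\Big(g_S-\frac{dt^2}\kappa\Big),\qquad g_S=h+\kappa\Big(\theta+\frac{dt}\kappa\Big)^2 .
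\]
By the curvature formulas for submersions \cite[Ch.~9]{Be}, the conditions on $(h,F)$ say precisely that the $(n-1)$-dimensional metric $g_S$ is Einstein with constant $m\kappa$. So this family corresponds locally to the Einstein manifolds with a Killing field of constant non-zero length. They are Riemannian for $\Lambda>0$, and Lorentzian with a timelike Killing field for $\Lambda<0$. For $\kappa=0$, the metric $h$ is Ricci flat and $\p_v$ is a parallel null vector field.
\end{rem}

\appendix
\section{The Levi-Civita connection and the Ricci tensor of an adapted metric}

We use the notation of \S\ref{frames} for an arbitrary metric $\wt g$ of the form \eqref{gtilde}, and we also put
\[
Q=\tfrac12\gamma'-\alpha,\qquad K=G+T,\qquad C_i=d\lambda(\qs,e_i).
\]
The brackets of the frame are
\begin{align*}
[\ps,e_i]&=-\gamma_i'\ps,&[e_i,e_j]&=(\Gamma_{ijk}-\Gamma_{jik})e_k-2F_{ij}\qs-2G_{ij}\ps,\\
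[\ps,\qs]&=-\beta'\ps,&[\qs,e_i]&=-(T_{ij}+\Omega_{ij})e_j-2\alpha_i\qs-C_i\ps,
\end{align*}
where $\Omega$ is a skew matrix of functions on $S$. The Levi-Civita connection is
\begin{equation}\label{conn}
\begin{aligned}
\n_\ps\ps&=0,&\n_\ps e_j&=F_{jk}e_k-P_j\ps,&\n_\ps\qs&=P_ke_k,\\
\n_{e_i}\ps&=F_{ik}e_k+Q_i\ps,&\n_{e_i}e_j&=\Gamma_{ijk}e_k-F_{ij}\qs-K_{ij}\ps,&\n_{e_i}\qs&=K_{ik}e_k-Q_i\qs,\\
\n_\qs\ps&=P_ke_k+\beta'\ps,&\n_\qs e_j&=(G-\Omega)_{jk}e_k-P_j\qs-C_j\ps,&\n_\qs\qs&=C_ke_k-\beta'\qs .
\end{aligned}
\end{equation}
Indeed, these formulas define a metric connection, and the brackets show that it has no torsion. It follows that
\[
\dv\ps=0,\qquad\dv e_j=\Gamma_{kjk}-2P_j,\qquad\dv\qs=\tr T-\beta' .
\]
Since $\ps(t)=1$, $e_i(t)=-\gamma_i$ and $\qs(t)=-\beta$, we also get
\begin{equation}\label{hess}
\begin{gathered}
\n^2t(\ps,\ps)=0,\qquad\n^2t(e_i,\ps)=(F\gamma-Q)_i,\qquad\n^2t(\qs,\ps)=P\cdot\gamma-\beta',\\
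\n^2t(e_i,e_j)=\big(T-(D\gamma)^\sy\big)_{ij},\qquad\Delta t=(\gamma\cdot\gamma-2\beta)'+2\alpha\cdot\gamma+\tr T-\tr\Db\gamma .
\end{gathered}
\end{equation}

For the Ricci tensor we use the identity
\begin{equation}\label{ricid}
\wt\Ric(X,Y)=\dv\n_XY-X(\dv Y)-\tau(X,Y),\qquad\tau(X,Y)=\tr\big(U\mapsto\n_{\n_UY}X\big).
\end{equation}
The functions $\Gamma_{ijk}$ and $-\Omega_{ij}$ are the coefficients of a metric connection on the bundle $\cD\to S$. So we may choose $(E_i)$ such that they vanish at a given point of $S$. Along the whole fibre over that point, \eqref{conn} gives $\tau(\ps,\ps)=\tr F^2$ and
\begin{align*}
\dv\n_{e_i}\ps&=(\dv F-2FP+Q')_i,&\tau(e_i,\ps)&=(FP+FQ)_i,\\
\dv\n_\qs\ps&=\beta''+\tr DP-2P\cdot P,&\tau(\qs,\ps)&=\tr(FG).
\end{align*}
Moreover $\tau(e_i,e_j)=2P_iP_j-2(FK+GF)^\sy_{ij}$ and, up to terms that are skew in $i,j$,
\[
\dv\n_{e_i}e_j-e_i(\dv e_j)=E_k(\Gamma_{ijk})-E_i(\Gamma_{kjk})+2(DP)_{ij}.
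\]
Let $\rho$ be the sum of $FT-TF$ and the symmetric part of $E_k(\Gamma_{ijk})-E_i(\Gamma_{kjk})$. It does not depend on $t$, and we obtain
\begin{equation}\label{ric}
\begin{aligned}
\wt\Ric(\ps,\ps)&=|F|^2,\\
\wt\Ric(e_i,\ps)&=\big(\tfrac12\gamma''-2F\gamma'-2F\alpha+\dv F\big)_i,\\
\wt\Ric(\qs,\ps)&=\beta''+\tr DP-2P\cdot P-\tr(FG),\\
\wt\Ric(e_i,e_j)&=\big(\rho+2(DP)^\sy-2P\vee P+2(FG+GF)\big)_{ij}.
\end{aligned}
\end{equation}
All the other terms in the last line are tensorial, so $\rho$ is a smooth tensor on $S$.

Suppose now that $\gamma$, $\alpha$, $T$ and $\dv F$ vanish. We may take for $(E_i)$ the lift of an orthonormal frame of $N=S/\langle Z\rangle$. Then the $\Gamma_{ijk}$ are the connection coefficients of $h$, and \eqref{ricid}, applied to $h$, shows that $\rho=\Ric^h$. Put $X_i=E_i\beta$. We have $P=Q=0$, $K=\beta F$ and $C=-X$. Hence $\dv\n_{e_i}\qs=(FX)_i$, $e_i(\dv\qs)=-X_i'$ and $\tau(e_i,\qs)=-(FX)_i$, so that
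\begin{equation}\label{last1}
\wt\Ric(e_i,\qs)=(X'+2FX)_i,\qquad\n^2t(e_i,\qs)=-X_i .
\end{equation}
If in addition $\beta$ depends only on $t$, then $\dv\n_\qs\qs-\qs(\dv\qs)=\beta'^2$ and $\tau(\qs,\qs)=\beta'^2+\beta^2\tr F^2$. Thus
\begin{equation}\label{last2}
\wt\Ric(\qs,\qs)=\beta^2|F|^2,\qquad\n^2t(\qs,\qs)=0,\qquad dt^2(\qs,\qs)=\beta^2 .
\end{equation}

\end{document}
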